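\documentclass[11pt]{article}
\usepackage[a4paper,centering,vscale=0.75,hscale=0.7]{geometry}
\usepackage{mathrsfs,amssymb,amsmath,amsthm}

\newcommand{\erre}{\mathbb{R}}
\newcommand{\B}{\mathscr{B}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathcal{F}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\ip}[2]{\bigl\langle #1,#2 \bigr\rangle}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\numberwithin{equation}{section}

\title{An elementary proof of the strong Feller property\\
  for a class of SDEs with jumps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  We give a short proof of the theorem of Kusuoka and Marinelli on the
  strong Feller property of stochastic differential equations in
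  $\erre^d$ driven by an additive subordinated Wiener process, and of
  its $L_p$ counterpart. The proof uses the fundamental theorem of
  calculus along a Lipschitz path and one integration by parts against
  a Gaussian density. It needs no stochastic calculus, no generator
  and no weighted estimates. It also requires fewer hypotheses: the
  drift need only be Borel and locally bounded, the solution need not
  be known to be Feller, and any independent L\'evy process may be
  added to the noise.
\end{abstract}

\section{Introduction}
This note is concerned with the transition semigroup
$P^X_tf(x):=\E f(X^x_t)$ of a Markovian weak solution to the equation
\begin{equation}\label{eq:sde}
  dX_t=b(X_t)\,dt+dZ_t,\qquad X_0=x\in\erre^d.
\end{equation}
The noise has the law of $W\circ T+\xi$, where the non-degenerate
Wiener process $W$, the subordinator $T$ and the L\'evy process $\xi$
are independent. The main theorem of Kusuoka and Marinelli
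\cite[Thm.~4.1]{KM} says that $P^X_t$ is strong Feller for every $t>0$
if $\xi=0$, the semigroup is Feller, and, for some $\ell\geq0$ and
$\delta>0$,
\begin{equation}\label{eq:KM}
  (1+|\cdot|)^{-\ell}\,b\ \text{ is bounded and continuous},\qquad
  \int_0^\delta\E\bigl(T_s^{-1/2}+T_s^{(\ell-1)/2}\bigr)\,ds<\infty .
\end{equation}
For bounded continuous $b$ they also treat data in $L_p$
\cite[Thm.~4.2]{KM} and general $\xi$ \cite[Thm.~4.5]{KM}. Our aim is
to derive all three results from one elementary inequality.

The argument has two steps. First we show that a bounded adapted drift
$\beta$, acting for a short time, changes the law of the noise only
slightly in total variation. For this we keep the noise at its
\emph{final} value and switch on the drift gradually. The path
$s\mapsto x+Z_t+\int_0^s\beta_r\,dr$ has no jumps, so ordinary calculus
applies to it. Then we observe that, when $|y-x|\leq h$ and $h$ is
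small, both the displacement $y-x$ and the effect of $b$ up to time $h$
amount to a bounded drift, outside an event of small probability. Hence
the laws of $X^y_h$ and $X^x_h$ are both close to that of $x+Z_h$, and
the Markov property concludes the proof.

The proof in \cite{KM} has four ingredients: weighted gradient estimates
for the semigroup of $W\circ T$, which offset the growth of $b$;
Duhamel's formula relating that semigroup to $P^X$, used there without
proof; the Feller hypothesis, which makes the integral term continuous;
and an argument based on Dini's theorem, which removes a restriction to
compactly supported data. Here the version of Duhamel's formula that we
need is proved in a few lines, and the other three ingredients are not
used. Accordingly, the continuity and growth of $b$, the moment of order
$(\ell-1)/2$ and the Feller hypothesis drop out of the statement.

Later work has treated irregular drifts by other means. K\"uhn and Kunze
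\cite{KK} obtain the strong Feller property for bounded measurable lower
order coefficients from a Dyson--Phillips series, and identify the
resulting semigroup through the martingale problem. Batisse, Guillin,
Nectoux and Wu \cite{BGNW} study kinetic equations with stable noise and
measurable drift using a Duhamel formula, Krylov estimates and
localization. Both papers also prove well-posedness, whereas here, as in
\cite{KM}, a solution is given. Closest to our first step are the
Duhamel formula and density bounds of Ye \cite[\S2]{Ye} and the bound of
Hirokane \cite[Lemma~C.1]{Hi}, which rest on It\^o's formula with jumps
and the generator of the noise. For smooth drifts there are derivative
formulas \cite{Zh} and Malliavin calculus \cite{DPSZ}; the latter covers
degenerate noise as well.

The devices we combine are classical. The interpolating path is the
simplest case of the one behind the Alekseev--Gr\"obner formula (see
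\cite{HHJM} for a stochastic version). Trading a change of initial point
for a drift is familiar from Bismut's formula and from coupling by
change of measure \cite{ATW}, although no measure is changed here.
Truncating the equation for a short time and then using the Markov
property is a known route to the strong Feller property, see
\cite{FR} and, for subordinated noise, \cite[\S3.2]{WX}. We truncate
only the drift process along the given solution, so that no auxiliary
equation has to be solved and no uniqueness theorem is needed.

Section~\ref{sec:prel} fixes the setting, Section~\ref{sec:noise}
contains the inequality, and Section~\ref{sec:main} the theorems. The
separate result of \cite[\S5]{KM} on multiplicative noise is not
considered.

\section{Preliminaries}\label{sec:prel}
\subsection{Notation and terminology}
We write $\B_b$, $C_b$ and $C^\infty_c$ for the real functions on
$\erre^d$ that are, respectively, bounded and Borel, bounded and
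continuous, and smooth with compact support. The supremum norm is
$\|\cdot\|_\infty$, the spaces $L_p$ refer to Lebesgue measure on
$\erre^d$, and $p'$ is the exponent conjugate to $p\in[1,\infty]$. An
operator is \emph{strong Feller} if it maps $\B_b$ into $C_b$.

A \emph{noise} on a filtered probability space
$(\Omega,\F,(\F_t)_{t\geq0},\P)$ is an adapted c\`adl\`ag process $Z$
with the law of $W\circ T+\xi$ such that $Z_t-Z_s$ is independent of
$\F_s$ for $s<t$. Weak solutions have the usual meaning.
\begin{defi}
  A \emph{weak solution} to \eqref{eq:sde} starting at $x$ consists of
  a filtered probability space, a noise $Z$ on it, and an adapted
  c\`adl\`ag process $X^x$ such that, almost surely,
  $X^x_t=x+\int_0^tb(X^x_s)\,ds+Z_t$ for all $t\geq0$. A family
  $(X^x)_{x\in\erre^d}$ of weak solutions is \emph{Markovian} if the
  operators $P^X_t$ map $\B_b$ into itself and $P^X_{s+t}=P^X_sP^X_t$
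  for all $s,t\geq0$.
\end{defi}

\subsection{Subordinators and Gaussian densities}
As in \cite{KM}, $T$ is an increasing L\'evy process with $T_0=0$ and
$T_t>0$ almost surely for $t>0$. For $p\in[1,\infty]$ we consider the
condition
\begin{equation*}
  \int_0^\delta\E T_s^{-\frac12-\frac{d}{2p}}\,ds<\infty
  \quad\text{for some }\delta>0. \tag{$\mathrm{H}_p$}
\end{equation*}
The density of $W_r$, $r>0$, is the even Schwartz function
$g_r(z)=r^{-d/2}g_1(r^{-1/2}z)$. By a change of variables,
\[
  I_p(t):=\int_0^t\E\|\nabla g_{T_s}\|_{L_{p'}}\,ds
  =\|\nabla g_1\|_{L_{p'}}\int_0^t\E T_s^{-\frac12-\frac{d}{2p}}\,ds .
\]
The integrand is non-increasing in $s$. Under $(\mathrm{H}_p)$ it is
therefore finite for all $s>0$, we have $I_p(t)<\infty$ for all $t$,
and $I_p(t)\to0$ as $t\downarrow0$.

\section{Perturbation of the noise by an adapted drift}\label{sec:noise}
The following inequality is the only estimate we shall need.
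\begin{lemma}\label{lm:key}
  Assume $(\mathrm{H}_\infty)$. Let $Z$ be a noise, let $\beta$ be a
  progressively measurable $\erre^d$-valued process with
  $|\beta|\leq K$ for a constant $K$, let $x\in\erre^d$, and set
  \[
    U_t:=x+\int_0^t\beta_s\,ds+Z_t .
  \]
  Then, for all $t>0$, $p\in[1,\infty]$ and $f\in\B_b\cap L_p$,
  \[
    \bigl|\E f(U_t)-\E f(x+Z_t)\bigr|\leq K\,I_p(t)\,\|f\|_{L_p}.
  \]
\end{lemma}
\begin{proof}
  Take first $f\in C^\infty_c$. The path
  $s\mapsto U_s+Z_t-Z_s=x+Z_t+\int_0^s\beta_r\,dr$, $s\in[0,t]$, is
  Lipschitz and joins $x+Z_t$ to $U_t$. By the fundamental theorem of
  calculus and Fubini's theorem,
  \[
    \E f(U_t)-\E f(x+Z_t)
    =\int_0^t\E\ip{\beta_s}{\nabla f(U_s+Z_t-Z_s)}\,ds .
  \]
  On a product space, let $(\tilde W,\tilde T,\tilde\xi)$ be a copy of
  $(W,T,\xi)$ independent of $(Z,\beta)$. For fixed $s<t$ the pair
  $(\beta_s,U_s)$ is $\F_s$-measurable, hence independent of $Z_t-Z_s$.
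  Inside the expectation we may thus replace $Z_t-Z_s$ by
  $\tilde W_{\tilde T_{t-s}}+\tilde\xi_{t-s}$. Integration by parts
  gives $\E\nabla f(a+\tilde W_r)=(f*\nabla g_r)(a)$ for $a\in\erre^d$
  and $r>0$. Averaging over $\tilde W$ first, we get
  \begin{equation}\label{eq:id}
    \E f(U_t)-\E f(x+Z_t)=\int_0^t
    \E\ip{\beta_s}{(f*\nabla g_{\tilde T_{t-s}})(U_s+\tilde\xi_{t-s})}\,ds .
  \end{equation}
  For every $f\in\B_b$ the right-hand side equals $\int f(z)\rho(z)\,dz$,
  where
  \[
    \rho(z):=\int_0^t
    \E\ip{\beta_s}{\nabla g_{\tilde T_{t-s}}(U_s+\tilde\xi_{t-s}-z)}\,ds .
  \]
  Indeed, the modulus of the last integrand has integral at most
  $KI_\infty(t)<\infty$ with respect to $dz\,d\P\,ds$, so Fubini's
  theorem applies and $\rho\in L_1$. Since finite signed measures that
  agree on $C^\infty_c$ are equal, \eqref{eq:id} holds for all
  $f\in\B_b$. It remains to insert in \eqref{eq:id} H\"older's
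  inequality $|f*\nabla g_r|\leq\|f\|_{L_p}\|\nabla g_r\|_{L_{p'}}$,
  which is valid at every point.
\end{proof}

\section{Smoothing for the SDE (\ref{eq:sde})}\label{sec:main}
From now on $(X^x)_{x\in\erre^d}$ is a Markovian family of weak
solutions to \eqref{eq:sde}, and the L\'evy process $\xi$ is arbitrary.

\begin{thm}\label{thm:main}
  Let $b$ be Borel and locally bounded, and suppose that
  $\int_0^\delta\E T_s^{-1/2}\,ds<\infty$ for some $\delta>0$. Then, for
  every $t>0$, the operator $P^X_t$ is strong Feller.
\end{thm}
\begin{proof}
  Fix $t>0$ and $x\in\erre^d$, and put $K:=1+\sup_{|z-x|\leq2}|b(z)|$.
  Let $0<h<\min(t,1/K)$ and $|y-x|\leq h$. On the space carrying $X^y$
  define
  \[
    \beta_s:=\frac{y-x}{h}+b(X^y_s)\,1_{\{|X^y_s-x|\leq2\}},\qquad
    U_h:=x+\int_0^h\beta_s\,ds+Z_h .
  \]
  The process $\beta$ is progressively measurable and $|\beta|\leq K$.
  Let $\tau:=\inf\{s\geq0:|X^y_s-x|>2\}$. If $\tau>h$, then $X^y_h=U_h$.
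  If $\tau\leq h$, then right-continuity and the equation give
  \[
    2\leq|X^y_\tau-x|\leq h+(K-1)h+|Z_\tau|<1+|Z_\tau| .
  \]
  Hence $\P(X^y_h\neq U_h)\leq\P(\sup_{s\leq h}|Z_s|>1)$, and
  Lemma~\ref{lm:key} with $p=\infty$ shows that, for all $\phi\in\B_b$,
  \[
    \bigl|P^X_h\phi(y)-\E\phi(x+Z_h)\bigr|
    \leq\varepsilon(h)\|\phi\|_\infty,\qquad
    \varepsilon(h):=KI_\infty(h)+2\,\P\Bigl(\sup_{s\leq h}|Z_s|>1\Bigr).
  \]
  Neither $\E\phi(x+Z_h)$ nor $\varepsilon(h)$ depends on $y$, and the
  choice $y=x$ is allowed. Given $f\in\B_b$, take $\phi:=P^X_{t-h}f$, so
  that $P^X_h\phi=P^X_tf$ and $\|\phi\|_\infty\leq\|f\|_\infty$. By the
  triangle inequality,
  \begin{equation}\label{eq:mod}
    \sup_{|y-x|\leq h}\bigl|P^X_tf(y)-P^X_tf(x)\bigr|
    \leq2\varepsilon(h)\|f\|_\infty .
  \end{equation}
  As $h\downarrow0$ we have $\varepsilon(h)\to0$, because
  $I_\infty(h)\to0$ and $Z$ is right-continuous with $Z_0=0$. Thus the
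  bounded function $P^X_tf$ is continuous at $x$.
\end{proof}

\begin{rmk}
  Condition \eqref{eq:KM} implies the hypotheses of
  Theorem~\ref{thm:main}, whatever the value of $\ell$. The theorem
  therefore contains \cite[Thm.~4.1]{KM}, and for bounded continuous $b$
  it gives \cite[Thm.~4.5]{KM}. Moreover, \eqref{eq:mod} is an explicit
  modulus of continuity, in total variation, for the law of $X^x_t$ as
  a function of $x$.
\end{rmk}

The same lemma yields \cite[Thm.~4.2]{KM}, again without continuity of
$b$, without the Feller hypothesis, and for arbitrary $\xi$.
\begin{thm}\label{thm:Lp}
  Let $p\in[1,\infty]$, let $b$ be Borel and bounded, and assume
  $(\mathrm{H}_p)$. Then, for every $t>0$, $P^X_t$ is a bounded operator
  from $L_p$ to $C_b$.
\end{thm}
\begin{proof}
  Since $r^{-a}\leq1+r^{-c}$ for $r>0$ and $0\leq a\leq c$, condition
  $(\mathrm{H}_p)$ implies both $(\mathrm{H}_\infty)$ and
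  $\E\|g_{T_t}\|_{L_{p'}}=\|g_1\|_{L_{p'}}\E T_t^{-d/(2p)}<\infty$. For
  $f\in\B_b\cap L_p$ we have $\E f(x+Z_t)=\E(f*g_{T_t})(x+\xi_t)$.
  H\"older's inequality and Lemma~\ref{lm:key} with $\beta_s=b(X^x_s)$
  give
  \[
    \|P^X_tf\|_\infty\leq
    \bigl(\E\|g_{T_t}\|_{L_{p'}}+\|b\|_\infty I_p(t)\bigr)\|f\|_{L_p}
    =:C\|f\|_{L_p}.
  \]
  Now let $f\in L_p$ be any Borel function. Applying this bound to
  $|f|\wedge n$ and letting $n\to\infty$, we find
  $\E|f(X^x_t)|\leq C\|f\|_{L_p}$ for all $x$. So $P^X_tf$ is well
  defined, depends only on the class of $f$ in $L_p$, and satisfies the
  same bound. Finally, $f_n:=f1_{\{|f|\leq n\}}\to f$ in $L_p$ (for
  $p=\infty$, $f_n=f$ almost everywhere when $n$ is large). Hence
  $P^X_tf$ is the uniform limit of the functions $P^X_tf_n$, which are
  continuous by Theorem~\ref{thm:main}.
\end{proof}

\begin{ex}
  Let $T$ be $\alpha/2$-stable, $0<\alpha<2$, so that $W\circ T$ is
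  $\alpha$-stable. Then $T_s$ has the law of $s^{2/\alpha}T_1$, and
  $\E T_1^a<\infty$ exactly when $a<\alpha/2$. Thus $(\mathrm{H}_p)$
  holds if and only if $\alpha>1+d/p$. For $\alpha>1$,
  Theorem~\ref{thm:main} puts no restriction on the growth of $b$, while
  \eqref{eq:KM} requires $\ell<1+\alpha$. For $\alpha\leq1$ neither
  $(\mathrm{H}_\infty)$ nor \eqref{eq:KM} holds; the wider range stated
  in \cite[Example~4.4]{KM} comes from taking the index of
  self-similarity of $T$ to be $\alpha/2$ instead of $2/\alpha$.
\end{ex}

\end{document}
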